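\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\ch}{ch}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\title[A short proof of unique factorization]{A Short Proof of Unique Factorization for Tensor Products of Parabolic Verma Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raghavan, Sathish Kumar, Venkatesh and Viswanath proved unique factorization for tensor products of parabolic Verma modules over a symmetrizable Kac--Moody algebra, and for certain restrictions of these modules. We give a short proof of their theorems. The key positivity statement is obtained by differentiating the Weyl numerator at the two ends of an edge of the Dynkin diagram. A single ordering of monomials then handles both the unrestricted and the restricted characters, and removes the equiconnectedness and nullity hypotheses.
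\end{abstract}

\maketitle

\section{Introduction}

A family of representations has unique factorization if a tensor product of its members determines the factors up to order. Rajan \cite{rajan} established this for the nontrivial finite-dimensional simple modules of a simple Lie algebra. Venkatesh and Viswanath \cite{VV} found a more elementary proof, which also applies, up to one-dimensional twists, to symmetrizable Kac--Moody algebras. Their method has since been carried over to Borcherds algebras \cite{RV}, to Lie superalgebras \cite{DP}, and, by Raghavan, Sathish Kumar, Venkatesh and Viswanath \cite{RSVV}, to parabolic Verma modules. The purpose of this note is to simplify the proofs of the theorems of \cite{RSVV}.

\medskip
Let $\g=\g(A)$ be a symmetrizable Kac--Moody algebra with Cartan subalgebra $\h$, and let $S=\{1,\dots,n\}$ be the set of nodes of its Dynkin diagram. There is a parabolic Verma module $M(\lambda,I)$ for each pair in
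\[
\cP:=\{(\lambda,I):\ \lambda\in\h^*,\ I\subseteq S,\ \lambda(\alpha_i^\vee)\in\mathbb Z_{\ge0}\text{ for all }i\in I\}.
\]
As in \cite{RSVV}, we write $(\lambda,I)\approx(\mu,J)$ when $I=J$ and $\lambda(\alpha_i^\vee)=\mu(\alpha_i^\vee)$ for all $i\in I$. The first result is \cite[Theorem 1]{RSVV}.

\begin{theorem}\label{thm1}
Let $(\lambda_k,I_k),(\mu_k,J_k)\in\cP$ for $1\le k\le r$, where each $I_k$ and each $J_k$ is connected or empty. Suppose that
\begin{equation}\label{eq:iso}
\bigotimes_{k=1}^r M(\lambda_k,I_k)\cong\bigotimes_{k=1}^r M(\mu_k,J_k)
\end{equation}
as $\g$-modules. Then $\sum_k\lambda_k=\sum_k\mu_k$, and there is $\sigma\in\mathfrak S_r$ such that $(\lambda_k,I_k)\approx(\mu_{\sigma k},J_{\sigma k})$ for all $k$.
\end{theorem}

The second result concerns restriction to a fixed point subalgebra. For diagram automorphisms in finite, affine or hyperbolic type it is \cite[Theorem 2]{RSVV}.

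\begin{theorem}\label{thm2}
Let $\Gamma$ be a finite group of automorphisms of $\g$ that preserve $\h$ and permute the simple roots. If all the $\lambda_k,\mu_k,I_k,J_k$ in Theorem~\ref{thm1} are $\Gamma$-invariant, then its conclusion holds as soon as \eqref{eq:iso} is an isomorphism of $\g^\Gamma$-modules.
\end{theorem}

We also prove the stronger forms of these theorems given in \cite{RSVV}, which assume only an equality of characters and include the converses.

\medskip
We keep the starting point of \cite{VV,RSVV}, which is to take the logarithm $L=-\log U$ of the normalized Weyl numerator and to look at an extremal monomial. The rest of the argument changes in two ways.

The first change is in the main difficulty, which is to show that this monomial has a nonzero coefficient. In \cite{VV,RSVV} the coefficient is expanded as an alternating sum over ordered partitions of the diagram into independent sets. This shows that it does not depend on $\lambda$. It is then identified with a root multiplicity through the denominator identity, or else analyzed by deletion and contraction. We replace all of these steps by the chain rule,
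\[
D_iD_jU=U\cdot(D_iL\;D_jL-D_iD_jL),\qquad D_i=x_i\,\partial/\partial x_i,\quad x_i=e^{-\alpha_i}.
\]
For adjacent $i$ and $j$ the left side is zero in the relevant degrees, so the coefficient is a sum of products of earlier ones, with no signs.

The second change is to order monomials by their number of variables and then lexicographically. Distinct logarithms then have distinct leading monomials, both before and after restriction. This makes unnecessary the preorder on $\cP$, the lean lifts, the connected transversals and the computation of $\h^\Gamma$ in \cite{RSVV}. The hypotheses of equiconnectedness and of nullity at most one disappear with them.

\medskip
Section~\ref{sec:prelim} recalls the character formula. Section~\ref{sec:tech} contains the positivity statement, and Theorem~\ref{thm1} is deduced from it in Section~\ref{sec:verma}. Restricted characters are treated in Section~\ref{sec:res}, and Theorem~\ref{thm2} is proved in Section~\ref{sec:fixed}. Results of \cite{RSVV} are numbered as in the arXiv version. None of them is used in the proofs.

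\section{Preliminaries}\label{sec:prelim}

\subsection{Kac--Moody algebras}
We work over $\mathbb C$ and follow \cite{Kac}. The simple roots $\alpha_i$ are linearly independent, and $\alpha_j(\alpha_i^\vee)=a_{ij}$. Two distinct nodes $i,j$ are \emph{adjacent} if $a_{ij}<0$. A subset of $S$ is \emph{connected} if it is nonempty and induces a connected graph. We put $\cC:=\{(\lambda,I)\in\cP: I\text{ is connected}\}$, and fix $\rho\in\h^*$ with $\rho(\alpha_i^\vee)=1$ for all $i$.

The Weyl group $W$ is the Coxeter group generated by the reflections $s_i\nu=\nu-\nu(\alpha_i^\vee)\alpha_i$. Let $\ell$ be its length function, and let $W_I=\langle s_i:i\in I\rangle$. Each element of $W_I$ has a reduced word in these generators. If $\ell(s_iv)>\ell(v)$, then $v^{-1}\alpha_i^\vee$ is a nonnegative integer combination of simple coroots \cite[Lemma 3.11, applied to the transpose of $A$]{Kac}.

\subsection{Parabolic Verma modules and their characters}
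For $(\lambda,I)\in\cP$, the module $M(\lambda,I)$ is the quotient of the Verma module of highest weight $\lambda$ by the relations $f_i^{\lambda(\alpha_i^\vee)+1}v_\lambda=0$, $i\in I$. Here the $f_i$ are the negative Chevalley generators and $v_\lambda$ is the highest weight vector. Its character is
\begin{equation}\label{eq:char}
\ch M(\lambda,I)=e^\lambda\,\frac{U(\lambda,I)}{R},\qquad
U(\lambda,I):=\sum_{w\in W_I}(-1)^{\ell(w)}e^{w(\lambda+\rho)-(\lambda+\rho)},
\end{equation}
where $R=\prod_{\alpha>0}(1-e^{-\alpha})^{\dim\g_\alpha}$. This standard formula is the Weyl--Kac formula \cite[Theorem 10.4 and Corollary 10.4]{Kac} for the Levi subalgebra attached to $I$, combined with the PBW theorem; see also \cite[\S3]{DK}. About $R$ we need only that it is a power series in the variables $x_i:=e^{-\alpha_i}$ with constant term $1$.

A monomial \emph{occurs} in a power series if its coefficient is nonzero. The \emph{support} of $\prod_i x_i^{b_i}$ is $\{i:b_i>0\}$.

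\section{Technical results}\label{sec:tech}

In this section we fix $(\lambda,I)\in\cP$ and put
\[
\Lambda:=\lambda+\rho,\qquad m_i:=\Lambda(\alpha_i^\vee)\in\mathbb Z_{>0}\quad(i\in I),\qquad z_K:=\prod_{i\in K}x_i^{m_i}\quad(K\subseteq I).
\]

\subsection{}
For $w\in W_I$ write $\Lambda-w\Lambda=\sum_{i\in I}b_i(w)\alpha_i$. The following lemma is a form of \cite[Lemma 2]{VV}.

\begin{lemma}\label{lem}
Fix a reduced word for $w\in W_I$ in the generators of $W_I$.
\begin{enumerate}
\item If $s_i$ is a letter of the word, then $b_i(w)\ge m_i$. Otherwise $b_i(w)=0$.
\item If $i,j$ are adjacent and $s_i,s_j$ are both letters, then $b_i(w)>m_i$ or $b_j(w)>m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the letters to $\Lambda$ one at a time. The step from $v$ to $s_iv$ changes only $b_i$, and increases it by
\begin{equation}\label{eq:step}
\Lambda(v^{-1}\alpha_i^\vee)=(v\Lambda)(\alpha_i^\vee)=m_i-\sum_{j\in I}a_{ij}b_j(v).
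\end{equation}
This is a positive integer, because $v^{-1}\alpha_i^\vee$ is a nonzero sum of coroots $\alpha_j^\vee$ with $j\in I$. When $s_i$ is applied for the first time we have $b_i(v)=0$, so \eqref{eq:step} is at least $m_i$. It exceeds $m_i$ if $s_j$ has already been applied for some $j$ adjacent to $i$.
\end{proof}

The proof shows that $\sum_i b_i(w)\ge\ell(w)$, and that the $b_i(w)$ depend on $\lambda$ only through the $m_i$. Hence $U(\lambda,I)$ is a power series in the $x_i$, $i\in I$, with constant term $1$, and it depends only on the $\approx$-class of $(\lambda,I)$. We set
\[
L(\lambda,I):=-\log U(\lambda,I)=\sum_{k\ge1}\frac{(1-U(\lambda,I))^k}{k}.
\]

\subsection{}
The next proposition is all that we need to know about $L(\lambda,I)$. Its statements are found in \cite[Propositions 2 and 3]{RSVV}. The proof of (2) is where we depart from that paper.

\begin{proposition}\label{prop:key}
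Write $U=U(\lambda,I)$ and $L=L(\lambda,I)$.
\begin{enumerate}
\item If a monomial with support $K$ occurs in $L$, then $K$ is a connected subset of $I$ and $z_K$ divides the monomial.
\item For every connected $K\subseteq I$, the coefficient $c(K)$ of $z_K$ in $L$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem}(1), the exponent of $x_i$ in a monomial of $U$ is $0$ or at least $m_i$. This property passes to products, and hence to $L$, which gives the divisibility.

By the same lemma, setting $x_i=0$ for $i\notin K$ turns $L$ into $L(\lambda,K)$. Suppose that $K=K'\sqcup K''$ with both parts nonempty and no edge between them. Then $W_K=W_{K'}\times W_{K''}$, and $W_{K'}$ fixes the $\alpha_j$ with $j\in K''$. So for $w'\in W_{K'}$ and $w''\in W_{K''}$,
\[
\Lambda-w'w''\Lambda=(\Lambda-w'\Lambda)+(\Lambda-w''\Lambda).
\]
Therefore $L(\lambda,K)=L(\lambda,K')+L(\lambda,K'')$, which has no monomial with support $K$.

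\smallskip
(2) We use induction on $|K|$. Since $U(\lambda,\{i\})=1-x_i^{m_i}$, we have $c(\{i\})=1$. If $|K|\ge2$, choose an edge $\{i,j\}$ of a spanning tree of $K$. With $D_i=x_i\,\partial/\partial x_i$, differentiating $U=e^{-L}$ gives
\[
D_iD_jU=U\cdot(D_iL\;D_jL-D_iD_jL).
\]
Every monomial on the left is a monomial of $U$ involving both $x_i$ and $x_j$. By Lemma~\ref{lem} it is divisible by $x_i^{m_i+1}$ or by $x_j^{m_j+1}$. As $U$ is invertible,
\begin{equation}\label{eq:edge}
D_iD_jL\equiv D_iL\;D_jL\pmod{x_i^{m_i+1},\,x_j^{m_j+1}}.
\end{equation}
In particular $z_K$ has the same coefficient on both sides. By (1), a factorization of $z_K$ into two monomials of $L$ must be $z_{K'}z_{K''}$, where $K=K'\sqcup K''$ and both parts are connected. Dividing by $m_im_j$, we obtain
\begin{equation}\label{eq:rec}
c(K)=\sum c(K')\,c(K''),
\end{equation}
the sum being over all such decompositions with $i\in K'$ and $j\in K''$. Each term is positive by induction. There is at least one term, obtained by deleting the edge $\{i,j\}$ from the spanning tree.
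\end{proof}

\begin{remark}
As an identity about graphs, \eqref{eq:rec} is not new. The number $c(K)$ is the chromatic discriminant of $K$. Summing \eqref{eq:rec} over all edges gives the recurrence derived from Peterson's formula in \cite{VV2}, and Arunkumar's bijective proofs of that recurrence \cite{Arun} work one edge at a time. The congruence \eqref{eq:edge} is modelled on the hard-core lattice gas, in which adjacent sites are never both occupied; compare the sign rule for Mayer coefficients in \cite[Propositions 2.8 and 2.9]{SS}. What we use is that \eqref{eq:rec} can be read directly from the Weyl numerator, without knowing what $c(K)$ counts.
\end{remark}

\section{Unique factorization for parabolic Verma modules}\label{sec:verma}

For monomials $u,v$ in a finite ordered list of variables, write $u\prec v$ if $u$ involves more variables than $v$, or if they involve equally many and the exponent vector of $u$ is lexicographically smaller. This is a total order. If $u$ divides $v$ and they involve the same variables, then $u\preceq v$.

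The least monomial occurring in a power series is its \emph{leading monomial}. Series with distinct leading monomials are linearly independent: in a nontrivial finite linear combination, the least of the leading monomials present cannot cancel.

\begin{theorem}\label{thm:indep}
The series $L(\lambda,I)$, for $(\lambda,I)\in\cC/\!\approx$, are linearly independent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}, the leading monomial of $L(\lambda,I)$ is $z_I=\prod_{i\in I}x_i^{\lambda(\alpha_i^\vee)+1}$. It determines the $\approx$-class of $(\lambda,I)$.
\end{proof}

\begin{corollary}\label{cor:char}
Let $(\lambda_k,I_k),(\mu_k,J_k)\in\cP$ for $1\le k\le r$, with each $I_k,J_k$ connected or empty. Then
\[
\prod_{k=1}^r\ch M(\lambda_k,I_k)=\prod_{k=1}^r\ch M(\mu_k,J_k)
\]
if and only if $\sum_k\lambda_k=\sum_k\mu_k$ and there is $\sigma\in\mathfrak S_r$ with $(\lambda_k,I_k)\approx(\mu_{\sigma k},J_{\sigma k})$ for all $k$.
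\end{corollary}

\begin{proof}
By \eqref{eq:char}, the left side is $e^{\sum\lambda_k}$ times the series $R^{-r}\prod_kU(\lambda_k,I_k)$, whose constant term is $1$. Thus $\sum_k\lambda_k$ is its highest weight. The two sides therefore agree if and only if
\[
\sum_k\lambda_k=\sum_k\mu_k\qquad\text{and}\qquad\sum_kL(\lambda_k,I_k)=\sum_kL(\mu_k,J_k).
\]
Since $L(\lambda,\emptyset)=0$, Theorem~\ref{thm:indep} shows that the second equation holds exactly when each class in $\cC/\!\approx$ appears equally often on its two sides. The pairs $(\lambda,\emptyset)$ form a single further class. It then appears equally often too, because each side has $r$ terms.
\end{proof}

Isomorphic modules have equal characters, so Theorem~\ref{thm1} is proved. Theorem~\ref{thm:indep} and Corollary~\ref{cor:char} also give \cite[Theorem 3 and Corollary 1]{RSVV}.

\section{Unique factorization for restricted parabolic Verma modules}\label{sec:res}

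\subsection{}
Fix a partition of $S$ into nonempty \emph{blocks} $E_1,\dots,E_N$. Let
\[
\pi:\mathbb C[[x_1,\dots,x_n]]\to\mathbb C[[y_1,\dots,y_N]]
\]
be the substitution $x_i\mapsto y_t$ for $i\in E_t$. Call $(\lambda,I)\in\cP$ \emph{compatible} if $I$ is a union of blocks and $\lambda(\alpha_i^\vee)$ is constant on each block contained in $I$.

\begin{theorem}\label{thm:res}
The series $\pi L(\lambda,I)$, for compatible $(\lambda,I)\in\cC/\!\approx$, are linearly independent.
\end{theorem}

\begin{proof}
Let $(\lambda,I)\in\cC$ be compatible. For $E_t\subseteq I$, let $d_t>0$ be the common value of the $m_i$ with $i\in E_t$. Then
\begin{equation}\label{eq:pz}
\pi(z_K)=\prod_{E_t\subseteq I}y_t^{\,d_t|K\cap E_t|}\qquad(K\subseteq I).
\end{equation}
Let $\cK$ be the family of connected subsets of $I$ that meet every block in $I$. It contains $I$. Choose $K_0\in\cK$, depending only on $I$, so that $(|K_0\cap E_1|,\dots,|K_0\cap E_N|)$ is lexicographically least. We claim that $\pi(z_{K_0})$ is the leading monomial of $\pi L(\lambda,I)$.

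Let $u$ occur in $L(\lambda,I)$, with support $K$. By Proposition~\ref{prop:key}(1), $K$ is a connected subset of $I$ and $z_K$ divides $u$. If $K\notin\cK$, then $\pi(u)$ involves fewer variables than $\pi(z_{K_0})$, so $\pi(z_{K_0})\prec\pi(u)$. If $K\in\cK$, then
\[
\pi(z_{K_0})\preceq\pi(z_K)\preceq\pi(u).
\]
The first inequality holds because multiplying the coordinates by the positive numbers $d_t$ preserves lexicographic order. The second is strict unless $u=z_K$. Hence nothing smaller than $\pi(z_{K_0})$ occurs in $\pi L(\lambda,I)$, and the coefficient of $\pi(z_{K_0})$ is a sum of numbers $c(K)$ with $K\in\cK$, one of which is $c(K_0)$. This sum is positive by Proposition~\ref{prop:key}(2), and the claim follows.

The variables in the leading monomial determine $I$, and hence $K_0$. By \eqref{eq:pz}, its exponents then determine the $d_t$. So distinct $\approx$-classes have distinct leading monomials.
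\end{proof}

\subsection{}
Call a subspace $\s\subseteq\h$ \emph{adapted} to the partition if there are linearly independent $\gamma_1,\dots,\gamma_N\in\s^*$ with $\alpha_i|_\s=\gamma_t$ for all $i\in E_t$. Put $y_t=e^{-\gamma_t}$. Only finitely many monomials have a given image under $\pi$. So the $\s$-weight spaces of $M(\lambda,I)$ are finite-dimensional, and its $\s$-character is
\begin{equation}\label{eq:reschar}
\ch_\s M(\lambda,I)=e^{\lambda|_\s}\,\frac{\pi U(\lambda,I)}{\pi R}.
\end{equation}

\begin{corollary}\label{cor:res}
Let $\s$ be adapted. Let $(\lambda_k,I_k),(\mu_k,J_k)\in\cP$ be compatible for $1\le k\le r$, with each $I_k,J_k$ connected or empty. Then
\[
\prod_{k=1}^r\ch_\s M(\lambda_k,I_k)=\prod_{k=1}^r\ch_\s M(\mu_k,J_k)
\]
if and only if $\sum_k\lambda_k|_\s=\sum_k\mu_k|_\s$ and there is $\sigma\in\mathfrak S_r$ with $(\lambda_k,I_k)\approx(\mu_{\sigma k},J_{\sigma k})$ for all $k$.
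\end{corollary}

\begin{proof}
Since the $\gamma_t$ are linearly independent, we can compare highest weights in \eqref{eq:reschar} and take logarithms. The two products agree if and only if $\sum_k\lambda_k|_\s=\sum_k\mu_k|_\s$ and $\sum_k\pi L(\lambda_k,I_k)=\sum_k\pi L(\mu_k,J_k)$. Now conclude as in Corollary~\ref{cor:char}, using Theorem~\ref{thm:res} in place of Theorem~\ref{thm:indep}.
\end{proof}

Theorem~\ref{thm:res} and Corollary~\ref{cor:res} contain \cite[Theorem 4 and Corollary 2]{RSVV}. There the sets $I$ are also required to be \emph{equiconnected}, which means that some member of $\cK$ minimizes all the numbers $|K\cap E_t|$ at once.

\begin{example}
Take the path $1,2,\dots,9$ with blocks $\{5\}$, $\{3,4,6\}$, $\{2,7,8\}$, $\{1,9\}$, and let $I=S$. This is the example of a set that is not equiconnected given in \cite[Figure 2]{RSVV}. The minimal members of $\cK$ are $\{1,\dots,5\}$ and $\{5,\dots,9\}$, with incomparable vectors $(1,2,1,1)$ and $(1,1,2,1)$. Lexicographic order selects the second, and the leading monomial is $y_1^{d_1}y_2^{d_2}y_3^{2d_3}y_4^{d_4}$.
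\end{example}

\section{Unique factorization over fixed point subalgebras}\label{sec:fixed}

\subsection{Graph automorphisms}
Let $\Gamma$ be a finite group of automorphisms of $\g$ that preserve $\h$ and permute the simple roots, for instance a group of diagram automorphisms. Then $\Gamma$ acts on $S$, and it permutes the simple coroots in the same way as the simple roots.

\begin{corollary}\label{cor:fixed}
Let $(\lambda_k,I_k),(\mu_k,J_k)\in\cP$ be $\Gamma$-invariant for $1\le k\le r$, with each $I_k,J_k$ connected or empty. Then
\[
\prod_{k=1}^r\ch_{\h^\Gamma}M(\lambda_k,I_k)=\prod_{k=1}^r\ch_{\h^\Gamma}M(\mu_k,J_k)
\]
if and only if $\sum_k\lambda_k=\sum_k\mu_k$ and there is $\sigma\in\mathfrak S_r$ with $(\lambda_k,I_k)\approx(\mu_{\sigma k},J_{\sigma k})$ for all $k$.
\end{corollary}

\begin{proof}
Take the $\Gamma$-orbits in $S$ as blocks, so that $\Gamma$-invariant pairs are compatible. An invariant functional $\nu$ satisfies $\nu(h)=\nu\bigl(|\Gamma|^{-1}\sum_{\omega\in\Gamma}\omega h\bigr)$. Hence restriction to $\h^\Gamma$ is injective on $(\h^*)^\Gamma$.

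For $i\in E_t$, the root $\alpha_i$ agrees on $\h^\Gamma$ with the average $|E_t|^{-1}\sum_{j\in E_t}\alpha_j$. These averages are invariant and linearly independent, so their restrictions are linearly independent. Thus $\h^\Gamma$ is adapted, and Corollary~\ref{cor:res} applies. By the same injectivity, $\sum_k\lambda_k$ and $\sum_k\mu_k$ are equal if they agree on $\h^\Gamma$.
\end{proof}

Since $\h^\Gamma\subseteq\g^\Gamma$, isomorphic $\g^\Gamma$-modules have equal $\h^\Gamma$-characters. This proves Theorem~\ref{thm2}.

\subsection{Twisted graph automorphisms}
Let $\g=\g_0\otimes\mathbb C[t,t^{-1}]\oplus\mathbb Cc\oplus\mathbb Cd$ be untwisted affine. Let $\theta$ be a diagram automorphism of $\g_0$ of order $p$, and let $\zeta=e^{2\pi\sqrt{-1}/p}$. The associated twisted graph automorphism $\tau$ fixes $c$ and $d$ and sends $a\otimes t^k$ to $\zeta^{-k}\theta(a)\otimes t^k$. It has order $p$, preserves $\h$ and permutes the simple roots. So Theorem~\ref{thm2} and Corollary~\ref{cor:fixed} apply to $\Gamma=\langle\tau\rangle$, and we recover \cite[Corollary 4]{RSVV} on restriction to twisted affine algebras.

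\end{document}
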